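\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.35cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Porous media equations with two weights: bounded solutions]{Porous media equations with two weights:\\ what functional inequalities can and cannot say\\ about boundedness of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the weighted porous media equation on an arbitrary Euclidean domain of finite weighted measure. Smoothing into $L^\varrho$ is known to be governed by Poincar\'e inequalities when $\varrho<\infty$. We determine what functional inequalities can decide when $\varrho=\infty$. In dimension $N\ge3$, solutions become bounded for the given conductivity and for all larger ones if and only if a uniform version of the Poincar\'e inequality holds. The same is true of uniform convergence to the mean value. This identifies the weakest functional inequality implying either property. For a single pair of weights, on the contrary, neither property is equivalent to a functional inequality: both can be destroyed by multiplying the conductivity by a function with values in $[1,1+\varepsilon]$. For the unweighted equation they can be destroyed by a volume-preserving $(1+\varepsilon)$-bi-Lipschitz deformation of a smooth domain.
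\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^N$ be a domain and let $m>1$. Let $\rho_\nu,\rho_\mu$ be smooth positive functions in $\Omega$, which may degenerate or blow up at the boundary and at infinity. We study the problem
\begin{equation}\label{eq:pme}
\begin{cases}
\rho_\nu\,u_t=\dv\left(\rho_\mu\nabla(u^m)\right)&\text{in }\Omega\times(0,\infty),\\
\rho_\mu\,\partial_{\mathbf n}(u^m)=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $u^m=|u|^{m-1}u$. We call $\rho_\mu$ the \emph{conductivity} and set $\mathrm d\nu=\rho_\nu\dd x$, $\mathrm d\mu=\rho_\mu\dd x$. We assume that $\nu(\Omega)$ is finite. Multiplying both weights by a constant, we normalize it to $1$.

Grillo, Muratori and Porzio \cite{GMP} set out to read the regularizing and asymptotic properties of \eqref{eq:pme} from functional inequalities, for as many weights as possible. They showed that the zero-mean Poincar\'e inequality
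\begin{equation}\label{eq:poin}
\|f-\overline f\|_{2;\nu}\le M_P\|\nabla f\|_{2;\mu}\qquad\forall f\in W^{1,2}(\Omega;\nu,\mu),
\end{equation}
where $\overline f=\int_\Omega f\dd\nu$, gives smoothing and convergence to the mean value in every $L^\varrho$ with $\varrho<\infty$. They proved that smoothing estimates of this kind are equivalent to a Poincar\'e-type inequality. They also found weights satisfying \eqref{eq:poin} for which both conclusions fail when $\varrho=\infty$. At the other end of the scale, Sobolev inequalities correspond to $L^\infty$ estimates of power type \cite{BG,GM}; uniform convergence in regular domains goes back to \cite{AR}. Weaker sufficient conditions are available in related settings \cite{GM2,BE}, and Bonforte and Endal \cite{BE} ask in general which operators produce bounded solutions.

This leaves two basic questions. Which is the weakest functional inequality that forces solutions to become bounded? Is boundedness itself equivalent to a functional inequality, as it is for finite $\varrho$? We answer the first in dimension $N\ge3$ and the second in dimension $N\ge2$.

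The first question has a precise meaning. An inequality that bounds some quantity in terms of a norm of $\nabla f$ with respect to $\mu$ remains true when $\rho_\mu$ is increased. Whatever it implies for \eqref{eq:pme} must therefore hold for \emph{all larger conductivities}. Let
\[
\cF=\left\{f\in W^{1,2}(\Omega;\nu,\mu):\ f\ge0,\ \ \nu(f>0)\le\tfrac12,\ \ \|\nabla f\|_{2;\mu}\le1\right\},
\]
and let $f^*$ be the decreasing rearrangement of $f$ with respect to $\nu$. Inequality \eqref{eq:poin} is equivalent to
\[
\sup_{f\in\cF}\int_0^{1/2}f^*(s)^2\dd s<\infty .
\]
The relevant condition for $\varrho=\infty$ is obtained by moving the supremum inside the integral:
\begin{equation}\label{eq:unif}
\int_0^{1/2}\Theta(s)\dd s<\infty,\qquad\text{where }\ \Theta(s)=\sup_{f\in\cF}f^*(s)^2 .
\end{equation}
We call \eqref{eq:unif} the \emph{uniform Poincar\'e inequality}. Theorem \ref{thm:char} shows that, for $N\ge3$ and for \emph{every} domain and pair of weights, \eqref{eq:unif} is necessary and sufficient for solutions to become bounded for all conductivities $\tilde\rho_\mu\ge\rho_\mu$. It is also necessary and sufficient for nonnegative solutions to converge uniformly to their mean value for all such conductivities. Hence any functional inequality implying one of these properties implies \eqref{eq:unif}.

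The answer to the second question is negative. Theorem \ref{thm:unst} gives two conductivities whose ratio lies in $[1,1+\varepsilon]$ and which behave in opposite ways. For the smaller one, all solutions are instantly bounded and the nonnegative ones converge uniformly. For the larger one, a solution lying in every $L^q$, $q<\infty$, stays unbounded forever, and bounded supports stay bounded. The two conductivities satisfy the same Poincar\'e, Sobolev, logarithmic Sobolev, Nash, capacitary and isoperimetric inequalities, with almost the same constants. The same happens for the classical equation $u_t=\Delta(u^m)$ on two smooth domains that are almost isometric.

\medskip
\noindent\textbf{Comparison to previous results.} The function $1/\Theta$ is Maz'ya's isocapacitary function. Condition \eqref{eq:unif} is known to give boundedness of solutions and eigenfunctions of elliptic Neumann problems \cite{Maz,CM}. Its sharpness is shown in \cite{CM} by constructing special manifolds of revolution. The sufficiency part of Theorem \ref{thm:char} combines that elliptic estimate with the time monotonicity of B\'enilan and Crandall \cite{BC}, in the spirit of Bonforte and V\'azquez \cite{BV}. The main point here is the converse, which holds for each individual pair of weights. Its proof uses the fact, familiar in homogenization \cite{CS}, that thin conducting wires create nonlocal connections when $N\ge3$.

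The closest precedents of Theorem \ref{thm:unst} are linear: Lyons' instability of the Liouville property \cite{Ly}, and the sensitivity of mixing times on graphs \cite{DP,He}. From them we take the idea that a small perturbation can steer a diffusion into a region it would otherwise avoid. By contrast, on doubling spaces the intrinsic Harnack inequality for slow diffusion is characterized by a Poincar\'e inequality \cite{El}.

We treat only the Neumann problem, and we leave open whether \eqref{eq:unif} is also necessary when $N=2$.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:spaces} introduces the functional setting and the elliptic estimate. Section \ref{sec:sol} collects the facts about solutions that we need. Section \ref{sec:smooth} proves the smoothing and asymptotic estimates and their converse. Section \ref{sec:counter} contains the counterexamples, and Section \ref{sec:ex} some explicit weights.

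\section{Weighted Sobolev spaces and Poincar\'e inequalities}\label{sec:spaces}

We write $\cH=W^{1,2}(\Omega;\nu,\mu)$ for the Hilbert space of those $f\in L^2(\Omega;\nu)\cap W^{1,1}_{loc}(\Omega)$ with $|\nabla f|\in L^2(\Omega;\mu)$. Smooth functions are dense in $\cH$ \cite[Prop.~2.3]{GMP}. We put
\[
\cE(f,g)=\int_\Omega\nabla f\cdot\nabla g\dd\mu,\qquad \cE(f)=\cE(f,f),\qquad \cA f=\rho_\nu^{-1}\dv(\rho_\mu\nabla f).
\]
For $f\in\cH$ and $\lambda\ge0$, the notation $\cA f\ge-\lambda$ means that $\cE(f,\phi)\le\lambda\int\phi\dd\nu$ for all nonnegative $\phi\in\cH$. It thus includes the boundary condition.

Our convention for rearrangements is $f^*(s)=\sup\{\tau:\nu(f\ge\tau)\ge s\}$, so that
\[
\nu\left(f>f^*(s)\right)\le s\le\nu\left(f\ge f^*(s)\right).
\]
Inequality \eqref{eq:poin} is equivalent to boundedness of $\cF$ in $L^2(\Omega;\nu)$. Indeed, $\overline f^{\,2}\le\frac12\|f\|_{2;\nu}^2$ for $f\in\cF$, and conversely one splits a function at a median. In particular \eqref{eq:unif} implies \eqref{eq:poin}. The function $\Theta$ is nonincreasing in $s$, and it can only decrease when the conductivity is increased.

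\begin{definition}
The weights satisfy \emph{(E)} if there is $C_E>0$ such that, for all bounded $f\in\cH$, all $\lambda\ge0$ and all $k\in\R$,
\[
\cA f\ge-\lambda\quad\text{and}\quad\nu(f>k)\le\tfrac12\qquad\Longrightarrow\qquad f\le k+C_E\lambda\ \text{ a.e.}
\]
\end{definition}

The next lemma is essentially Maz'ya's \cite{Maz}.

\begin{lemma}\label{lem:E}
If \eqref{eq:unif} holds, then \emph{(E)} holds with $C_E=4\int_0^{1/2}\Theta(s)\dd s$.
\end{lemma}

\begin{proof}
Let $k_1=k$ and $k_j=\max\{k,f^*(2^{-j})\}$ for $j\ge2$. Then $\nu(f>k_j)\le2^{-j}$, and $k_j$ increases to $\max\{k,\operatorname{ess\,sup}f\}$. Suppose that $d=k_{j+1}-k_j$ is positive, and test with $\phi=\min\{(f-k_j)^+,d\}$. We get
\[
\cE(\phi)=\cE(f,\phi)\le\lambda\,2^{-j}d .
\]
Since $\nu(\phi=d)\ge2^{-j-1}$ and $\nu(\phi>0)\le\frac12$, we also have $d^2\le\Theta(2^{-j-1})\,\cE(\phi)$. Hence
\[
k_{j+1}-k_j\le\lambda\,2^{-j}\,\Theta(2^{-j-1})\le4\lambda\int_{2^{-j-2}}^{2^{-j-1}}\Theta(s)\dd s,
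\]
and we sum over $j$.
\end{proof}

\section{Solutions and their basic properties}\label{sec:sol}

By \emph{the solution} of \eqref{eq:pme} we mean the weak energy solution of \cite[Th.~3.12]{GMP}, extended to all data in $L^1(\Omega;\nu)$ by continuity. We use the following facts from \cite[Sec.~3]{GMP}.

Solutions belong to $C([0,\infty);L^1(\Omega;\nu))$. They form an order-preserving semigroup of contractions of $L^1(\Omega;\nu)$, which fixes constants and preserves the mean value $\overline u=\overline{u_0}$. If $u_0$ is bounded and $0\le t_1<t_2$, then $\int_{t_1}^{t_2}u^m\dd t\in\cH$ and
\begin{equation}\label{eq:int}
\cE\Big(\int_{t_1}^{t_2}u^m\dd t,\ \phi\Big)=\int_\Omega\left(u(t_1)-u(t_2)\right)\phi\dd\nu\qquad\forall\phi\in\cH .
\end{equation}
For bounded data, $(u^{(m+1)/2})_t\in L^2_{loc}((0,\infty);L^2(\Omega;\nu))$. So $u_t$ lies in the same space if, in addition, $\inf u_0>0$.

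Comparing a nonnegative solution with its rescalings $\lambda u(\cdot,\lambda^{m-1}t)$, $\lambda>1$, gives the estimate of \cite{BC}:
\begin{equation}\label{eq:BC}
t\mapsto t^{\frac1{m-1}}u(t)\quad\text{is nondecreasing.}
\end{equation}
Finally, if \eqref{eq:poin} holds, then by \cite[Lem.~5.11]{GMP} all solutions satisfy
\begin{equation}\label{eq:L2}
\|u(t)-\overline u\|_{2;\nu}\le Q\,t^{-\frac1{m-1}},
\end{equation}
with $Q$ depending only on $m$ and $M_P$.

\begin{definition}\label{def:B}
The weights have property \emph{(B)} if, for every $m>1$, the following statements hold with $C$ independent of $u_0$ and $t>0$:
\begin{itemize}
\item[(B1)] $\|u(t)\|_\infty\le C\big(t^{-\frac1{m-1}}+\|u_0\|_{1;\nu}\big)$ for all $u_0\in L^1(\Omega;\nu)$;
\item[(B2)] $\|u(t)\|_\infty\le C\,t^{-\frac1{m-1}}$ if $\overline{u_0}=0$;
\item[(B3)] $\|u(t)-\overline u\|_\infty\to0$ as $t\to\infty$ if $u_0\ge0$.
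\end{itemize}
\end{definition}

To disprove (B) we shall use a variational criterion. For an open set $D\subset\Omega$ and $L>0$, let $\cK(D)$ be the set of bounded nonnegative $f\in\cH$ that vanish a.e.\ outside $D$. Put
\[
\cK_L(D)=\{f\in\cK(D):f\le L\},\qquad J(f)=\cE(f)-2\int_\Omega f\dd\nu .
\]
We say that $D$ is \emph{$L$-slow} if some $f\in\cK(D)$ satisfies $J(f)<\inf_{\cK_L(D)}J$. Informally, the linear diffusion needs a time larger than $L$ to leave $D$ from some starting point.

\begin{lemma}\label{lem:slow}
Let $D$ be $L$-slow, and let $u_0\ge a\one_D$ with $a>0$. Then $\|u(t)\|_\infty>a/2$ whenever $2ta^{m-1}\le L$.
\end{lemma}

\begin{proof}
By comparison we may take $u_0=a\one_D$. Suppose that $u(t)\le a/2$, and let $w=\frac2a\int_0^tu^m\dd s$. Then $0\le w\le L$, and \eqref{eq:int} gives $\cE(w,\phi)\ge\int\phi\dd\nu$ for all $\phi\in\cK(D)$. Given $f\in\cK(D)$, take $\phi=(f-w)^+$. Then
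\[
J(f)-J(\min\{f,w\})=\cE(\phi)+2\,\cE(w,\phi)-2\int_\Omega\phi\dd\nu\ge0 .
\]
Since $\min\{f,w\}\in\cK_L(D)$, the set $D$ is not $L$-slow.
\end{proof}

\section{Smoothing and asymptotic estimates}\label{sec:smooth}

\begin{theorem}\label{thm:char}
Let $N\ge3$ and $m>1$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The uniform Poincar\'e inequality \eqref{eq:unif} holds.
\item[(b)] For every smooth $\tilde\rho_\mu\ge\rho_\mu$, the weights $(\rho_\nu,\tilde\rho_\mu)$ have property \emph{(B)}.
\item[(c)] For every smooth $\tilde\rho_\mu\ge\rho_\mu$, each solution with datum in $\bigcap_{q<\infty}L^q(\Omega;\nu)$ is bounded at some time.
\item[(d)] For every smooth $\tilde\rho_\mu\ge\rho_\mu$, each solution with bounded nonnegative datum converges uniformly to its mean value.
\end{itemize}
The implication \emph{(a)$\Rightarrow$(b)} holds in every dimension, with constants depending only on $m$ and $\int_0^{1/2}\Theta\dd s$.
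\end{theorem}

It is clear that (b) implies (c) and (d). We prove (a)$\Rightarrow$(b) first, and then show that (c) and (d) both fail when (a) does.

\subsection{Direct implications}
Condition \eqref{eq:unif} passes to larger conductivities and implies \eqref{eq:poin} and (E). So (a)$\Rightarrow$(b) follows from the next result.

\begin{proposition}\label{prop:B}
If \eqref{eq:poin} and \emph{(E)} hold, then so does \emph{(B)}.
\end{proposition}

\begin{proof}
By comparison and approximation, it is enough to prove (B1) for bounded $u_0\ge0$. For $t>0$ and $\theta\in(0,1]$ put
\[
w=\frac1{\theta t}\int_t^{(1+\theta)t}u^m\dd s,\qquad S=\|u(t)\|_\infty .
\]
By \eqref{eq:int} and \eqref{eq:BC},
\begin{equation}\label{eq:w}
\cA(\pm w)\ge-\frac S{\theta t},\qquad(1+\theta)^{-\frac m{m-1}}\,u^m(t)\le w\le(1+\theta)^{\frac m{m-1}}\,u^m((1+\theta)t).
\end{equation}
Take $\theta=1$. Since $\int w\dd\nu\le S^{m-1}\overline u$, we can apply (E) with $k=2S^{m-1}\overline u$. This gives
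\[
2^{-\frac m{m-1}}S^m\le2S^{m-1}\overline u+C_E\,S/t,
\]
which implies (B1). Applying (B1) from time $t/2$ and using \eqref{eq:L2}, we obtain (B2).

For (B3) we may assume, by (B1), that $u$ is bounded. Fix $\theta$. By \eqref{eq:L2}, $w\to\overline u^{\,m}$ in measure as $t\to\infty$. Applying (E) to $w$ and to $-w$ shows that this convergence is uniform. We conclude by the second part of \eqref{eq:w}, letting $\theta\to0$.
\end{proof}

\subsection{Converse implications}
If \eqref{eq:unif} fails, there are poorly connected sets at many scales, but they may lie in unrelated parts of $\Omega$. We shall increase the conductivity so as to connect them \emph{in series}. The times needed to leave them then add up.

\begin{lemma}\label{lem:main}
Let $N\ge3$ and suppose that \eqref{eq:unif} fails. For every compact $K\subset\Omega$ and all $L,\delta>0$ there are an open set $D\subset\Omega\setminus K$, a nonnegative $\beta\in C_c^\infty(D)$ and $\zeta\in\cH$ such that:
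\begin{itemize}
\item[(i)] $D$ is $L$-slow for the conductivity $\rho_\mu+\beta$;
\item[(ii)] $0\le\zeta\le1$, $\zeta=0$ outside $D$, $\zeta=1$ on $\{\beta>0\}$, and $\cE(\zeta)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $\cE$ and $J$ refer to $\rho_\mu$. Note that $\{f\in\cK_L(D):J(f)\le0\}$ is weakly compact in $\cH$, and that $J$ is weakly lower semicontinuous.

\smallskip
\emph{Step 1: test functions.} We find a connected open set $D\subset\Omega\setminus K$ and continuous functions $\phi_k\in\cH$, $k\ge1$, with values in $[0,1]$ and vanishing outside $D$, such that
\begin{equation}\label{eq:phi}
\cE(\phi_k)\le C\,8^{-k},\qquad\sum_k8^k\,\nu(\phi_k=1)=\infty .
\end{equation}

Let $s_k$ be the length of the interval $\{s\in(0,\frac12):\Theta(s)>8^k\}$. Since $\Theta$ is not integrable, $\sum_k8^ks_k=\infty$. If $s_k=0$, put $\phi_k=0$. Otherwise pick $f\in\cF$ with $f^*(s_k/2)^2>8^k$ and put $\phi_k=\min\{1,8^{-k/2}f\}$. Then $\cE(\phi_k)\le8^{-k}$ and $\nu(\phi_k=1)\ge s_k/2$.

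Choose smooth bounded domains with $K\subset\Omega'\Subset\Omega''\Subset\Omega$ and $\nu(\Omega'')\ge\frac34$. Each $\phi_k$ vanishes on a subset of $\Omega''$ of $\nu$-measure at least $\frac14$. Therefore
\begin{equation}\label{eq:loc}
\cE(\phi_k)+\|\phi_k\|^2_{H^1(\Omega'')}\le C\,8^{-k}.
\end{equation}
Replace $\phi_k$ by $\min\{1,2\phi^+\}$, where $\phi$ is smooth and close enough to $\phi_k$ in $\cH$. The new functions are continuous, satisfy \eqref{eq:loc} with a larger constant, and have $\nu(\phi_k=1)\ge s_k/4$.

By the Sobolev inequality in $\Omega''$, we have $\nu(\Omega''\cap\{\phi_k=1\})\le C\,8^{-kN/(N-2)}$, which is summable against $8^k$. So \eqref{eq:phi} holds after we multiply all the $\phi_k$ by a fixed smooth cut-off that vanishes near $\overline{\Omega'}$ and equals $1$ outside $\Omega''$. The set $\Omega\setminus\overline{\Omega'}$ has finitely many components. For one of them, which we call $D$, the functions $\phi_k\one_D$ still satisfy \eqref{eq:phi}.

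\smallskip
\emph{Step 2: a level function.} For integers $k\ge1$ and $n\ge2$, define
\[
F=\max_{1\le j\le n}\left(j+\log_2\phi_{k+j}\right)^+ .
\]
Then $F\in\cH$ is continuous, $0\le F\le n$, $F=0$ outside $D$, and $F\ge j$ on $\{\phi_{k+j}=1\}$. Where $i-1<F<i$, an index $j$ attaining the maximum satisfies $j\ge i$ and $\phi_{k+j}\ge2^{i-1-j}$. Hence
\begin{equation}\label{eq:F}
\int_{\{i-1<F<i\}}|\nabla F|^2\dd\mu\le C\sum_{j\ge i}4^{j-i}\,8^{-k-j}\le C_1\,8^{-k-i},
\end{equation}
with $C_1$ independent of $i,k,n$. We fix $k$ so large that $C_18^{-k}\le\delta$. Then $\zeta_0=\min\{1,2F\}$ has $\cE(\zeta_0)\le\delta/2$. Next we take the first $n$ for which
\begin{equation}\label{eq:n}
\sum_{i=2}^n8^{k+i}\,\nu(\phi_{k+i}=1)>4C_1L .
\end{equation}
Then $F$ takes all values in $[0,n]$. So the sets
\[
P_i=\left\{|F-i|<\tfrac14\right\},\qquad i=1,\dots,n,
\]
are nonempty, open, pairwise disjoint and contained in $D\cap\{\zeta_0=1\}$.

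\smallskip
\emph{Step 3: ideal short circuits.} Let $X$ be the closed subspace of those functions in $\cH$ that are a.e.\ constant on each $P_i$. We claim that there is $f\in X\cap\cK(D)$ with
\begin{equation}\label{eq:gap}
J(f)<\min_{X\cap\cK_L(D)}J .
\end{equation}
Suppose not. Then a minimizer $w$ of $J$ in $X\cap\cK_L(D)$ also minimizes $J$ in $X\cap\cK(D)$. Let $w_i\in[0,L]$ be its value on $P_i$.

For $2\le i\le n$, let $e_i$ minimize $\cE$ among the functions in $\cH$ that equal $0$ on $\{F<i-\frac34\}$ and $1$ on $\{F>i-\frac14\}$. By truncation we can take $0\le e_i\le1$, and then $e_i\in X\cap\cK(D)$. Comparing $e_i$ with a piecewise linear function of $F$ and using \eqref{eq:F}, we get $\cE(e_i)\le4C_18^{-k-i}$. Since $w+\epsilon e_i\in X\cap\cK(D)$ for $\epsilon>0$,
\begin{equation}\label{eq:var}
\cE(w,e_i)\ge\int_\Omega e_i\dd\nu\ge\nu(\phi_{k+i}=1),\qquad\text{and}\qquad\int_\Omega e_i\dd\nu>0 .
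\end{equation}

Let $R_i=\{i-\frac34\le F\le i-\frac14\}$. Let $\omega$ be a Lipschitz function equal to $1$ on $[i-1,i]$ and to $0$ outside $(i-\frac54,i+\frac14)$, and consider
\[
\big(w-w_{i-1}-(w_i-w_{i-1})e_i\big)\,\omega(F)\in\cH .
\]
The first factor vanishes on $P_{i-1}\cup P_i$, so the product vanishes outside $R_i$. By minimality, the product is $\cE$-orthogonal to $e_i$. Since $\nabla e_i=0$ outside $R_i$ and $\omega(F)=1$ near $R_i$, this says that
\[
\cE(w,e_i)=(w_i-w_{i-1})\,\cE(e_i).
\]
With \eqref{eq:var}, we obtain $w_i-w_{i-1}\ge8^{k+i}\nu(\phi_{k+i}=1)/(4C_1)$. Summing and using \eqref{eq:n} gives $w_n-w_1>L$, a contradiction. This proves \eqref{eq:gap}. We denote by $c_i$ the value of $f$ on $P_i$.

\smallskip
\emph{Step 4: finitely many contacts.} By Vitali's theorem, each $P_i$ is, up to a null set, a countable disjoint union of closed balls. Let $B_{i,p}$ be the union of the first $p$ of them. Let $X_p$ be the space of functions in $\cH$ that are a.e.\ constant on each $B_{i,p}$. These closed subspaces decrease to $X$. By weak compactness, $\min_{X_p\cap\cK_L(D)}J$ converges to the right-hand side of \eqref{eq:gap}. We fix $p$ such that
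\begin{equation}\label{eq:gap2}
J(f)<\gamma:=\min_{X_p\cap\cK_L(D)}J .
\end{equation}

\smallskip
\emph{Step 5: wires.} Since $N\ge3$, the set $D$ stays connected after removing finitely many disjoint closed balls and finitely many segments. Hence, for $i=1,\dots,n$ in turn, we can join the balls of $B_{i,p}$ by a finite union of segments $\Sigma_i\subset D$. We do so in such a way that the compact connected sets $\Gamma_i=B_{i,p}\cup\Sigma_i$ are pairwise disjoint.

Again because $N\ge3$, segments have zero capacity. So there are Lipschitz functions $0\le\zeta_i\le1$, equal to $1$ near $\Sigma_i$ and supported in an arbitrarily small neighbourhood of it, with $\cE(\zeta_i)$ arbitrarily small. We take these neighbourhoods pairwise disjoint, contained in $D$, and at positive distance from $\Gamma_j$ for $j\ne i$. Put
\[
f'=f+\sum_{i=1}^n\zeta_i\,(c_i-f)\in\cK(D),\qquad\zeta=\max\{\zeta_0,\zeta_1,\dots,\zeta_n\}.
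\]
As $f$ is bounded, $f'$ can be made arbitrarily close to $f$ in $\cH$. We may therefore assume that $J(f')<\gamma$ and $\cE(\zeta)\le\delta$.

Each $\Gamma_i$ has a connected open neighbourhood $O_i\Subset D$ on which $f'=c_i$ and $\zeta=1$. Choose a nonnegative $\beta_0\in C_c^\infty(D)$ with $\{\beta_0>0\}=\bigcup_iO_i$. Let $J_\lambda$ be the functional corresponding to the conductivity $\rho_\mu+\lambda\beta_0$. Then $J_\lambda(f')=J(f')<\gamma$ for all $\lambda>0$.

On the other hand, any weak limit as $\lambda\to\infty$ of minimizers of $J_\lambda$ in $\cK_L(D)$ has zero gradient on each connected set $O_i$. It therefore lies in $X_p\cap\cK_L(D)$, and so
\[
\liminf_{\lambda\to\infty}\ \min_{\cK_L(D)}J_\lambda\ge\gamma .
\]
Thus (i) and (ii) hold with $\beta=\lambda\beta_0$ and $\lambda$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:char}]
Suppose that (a) fails. We apply Lemma \ref{lem:main} repeatedly, with $L=2^n$ and with compact sets $K_n$ and numbers $\delta_n$ chosen as we go. This produces $D_n$, $\beta_n$, $\zeta_n$. We require that the $K_n$ increase, that their interiors cover $\Omega$, that $\nu(\Omega\setminus K_n)\le2^{-n}$, and that $K_n$ contains the supports of $\beta_1,\dots,\beta_{n-1}$.

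Let $J_n$ be the functional for the conductivity $\rho_\mu+\beta_n$. By (i), there is $f_n\in\cK(D_n)$ with $J_n(f_n)<\inf_{\cK_{2^n}(D_n)}J_n$. The function $f_n$ is bounded and $J_n$ is continuous on $\cH$. Hence there are a compact set $K_n'\subset\Omega$ and $\epsilon_n>0$ such that
\begin{equation}\label{eq:persist}
J_n\big((1-Z)f_n\big)<\inf_{\cK_{2^n}(D_n)}J_n
\end{equation}
whenever $Z\in\cH$, $0\le Z\le1$, $Z=0$ on $K_n'$ and $\cE(Z)\le\epsilon_n$. At each later step $k>n$ we also require $K_k\supset K_n'$ and $\delta_k\le2^{-k}\epsilon_n$. Then \eqref{eq:persist} holds for $Z=Z_n:=\sup_{k>n}\zeta_k$.

Now set
\[
\tilde\rho_\mu=\rho_\mu+\sum_n\beta_n .
\]
The sum is locally finite, so $\tilde\rho_\mu$ is smooth. Let $\tilde J$ be the corresponding functional. The function $(1-Z_n)f_n$ vanishes on $\{\beta_k>0\}$ for every $k\ne n$, so $\tilde J$ and $J_n$ agree on it. Moreover $\tilde J\ge J_n$. By \eqref{eq:persist}, the set $D_n$ is $2^n$-slow for $\tilde\rho_\mu$, for every $n$.

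Consider problem \eqref{eq:pme} with conductivity $\tilde\rho_\mu$. The datum $u_0=\sum_n\one_{\Omega\setminus K_n}$ lies in every $L^q(\Omega;\nu)$, $q<\infty$, and $u_0\ge n\one_{D_n}$. Given $t>0$, we have $2tn^{m-1}\le2^n$ for all large $n$. Lemma \ref{lem:slow} then gives $\|u(t)\|_\infty>n/2$ for all large $n$, so (c) fails.

The datum $u_0=\one_{\Omega\setminus K_2}$ has mean value at most $\frac14$, and $u_0\ge\one_{D_n}$ for all $n\ge2$. By Lemma \ref{lem:slow}, $\|u(t)\|_\infty>\frac12$ for all $t$, so (d) fails.
\end{proof}

\section{Counterexamples: boundedness is not a stable property}\label{sec:counter}

The conductivity built above is in general not comparable to the original one. Theorem \ref{thm:char} thus leaves room for a characterization of (B) by some condition that is invariant under bounded changes of the weights. We now rule this out.

We say that the weights have property (U) if, for every $m>1$:
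\begin{itemize}
\item[(U1)] there is a nonnegative $u_0\in\bigcap_{q<\infty}L^q(\Omega;\nu)$ such that $u(t)\notin L^\infty(\Omega)$ for all $t>0$;
\item[(U2)] if $u_0$ is bounded and has bounded support, then $u(t)$ has bounded support for all $t>0$.
\end{itemize}
The domains below are unbounded. So (U2) excludes uniform convergence to a nonzero mean value, whereas under (B3) a nontrivial nonnegative solution fills $\Omega$ in finite time.

\begin{theorem}\label{thm:unst}
Let $\varepsilon>0$.
\begin{itemize}
\item[(i)] Let $N\ge2$ and $\Omega=\R^2\times B$, where $B$ is the unit ball of $\R^{N-2}$ (so $\Omega=\R^2$ if $N=2$). There are a smooth integrable weight $\rho>0$ and a smooth function $1\le\sigma\le1+\varepsilon$ such that $(\rho_\nu,\rho_\mu)=(\rho,\rho)$ has property \emph{(B)}, while $(\rho,\sigma\rho)$ has property \emph{(U)}.
\item[(ii)] Let $N\ge3$. There are smooth domains $\Omega_\pm\subset\R^N$ of finite volume and a volume-preserving diffeomorphism $T$ of $\R^N$, with $T(\Omega_+)=\Omega_-$, such that $T$ and $T^{-1}$ are $(1+\varepsilon)$-Lipschitz and the following holds. The Neumann problem for $u_t=\Delta(u^m)$ has property \emph{(B)} in $\Omega_-$ and property \emph{(U)} in $\Omega_+$.
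\end{itemize}
\end{theorem}

In (ii), the map $f\mapsto f\circ T$ preserves distribution functions and changes $|\nabla f|$ pointwise by a factor at most $1+\varepsilon$. The two domains therefore have the same first-order Sobolev embeddings.

We write points as $(x,y)\in\R^2\times\R^{N-2}$ and denote by $(r,\theta)$ the polar coordinates of $x$. In all our examples:
\begin{itemize}
\item the boundary is smooth, and the weights are smooth and positive up to it;
\item $\rho_\mu\le C\rho_\nu$, and $r\in L^q(\Omega;\nu)$ for all $q<\infty$;
\item the sets $\Omega_R=\Omega\cap\{r<R\}$ are bounded Lipschitz domains.
\end{itemize}
We call a function \emph{admissible} if it is smooth up to the boundary, has bounded gradient and zero normal derivative, and is $O(1+r)$. Using cut-offs in $r$, a pointwise inequality for $\cA$ applied to such a function can be tested against nonnegative elements of $\cH$.

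\subsection{Two criteria}

\begin{lemma}\label{lem:crit}
\emph{(i)} If there is a bounded admissible $Y$ with $\cA Y\le-c<0$ for large $r$, then \emph{(B)} holds.

\emph{(ii)} If there is an admissible $V$ with $\cA V\ge-C$ and $V\to\infty$ as $r\to\infty$, then \emph{(U)} holds.
\end{lemma}

\begin{proof}
(i) We may assume that $Y\ge1$, and that $\cA Y\le-1$ outside $\Omega_R$. We first prove \eqref{eq:poin}, following \cite{BBCG}. For bounded $f\in\cH$,
\[
-\int_\Omega\frac{\cA Y}{Y}\,f^2\dd\nu=\cE\left(Y,f^2/Y\right)\le\cE(f).
\]
Hence $\|f\|_{2;\nu}^2\le C\,\cE(f)+C\int_{\Omega_R}f^2\dd\nu$, and by truncation this holds for all $f\in\cH$. The Poincar\'e inequality in $\Omega_R$ now gives \eqref{eq:poin}.

Let $f,\lambda,k$ be as in (E). Testing with $(f-k)^+$ and using \eqref{eq:poin}, we find $\|(f-k)^+\|_{2;\nu}\le C\lambda$. The local boundedness estimate for subsolutions, up to the Neumann boundary, then gives $f\le k+C_2\lambda$ in $\Omega_R$. So $\phi=(f-k-C_2\lambda-\lambda Y)^+$ vanishes in $\Omega_R$, and
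\[
\cE(\phi)=\cE(f,\phi)-\lambda\,\cE(Y,\phi)\le0 .
\]
Thus $\phi=0$, which proves (E). Proposition \ref{prop:B} applies.

(ii) We may assume that $V\ge1$. We first record a comparison principle. Let $u$ have a bounded datum with positive infimum, so that $u_t\in L^2_{loc}((0,\infty);L^2(\Omega;\nu))$. Let $\underline u$ be the classical subsolution below. Test the difference of the equations with $\min\{1,(\underline u^m-u^m)^+/\delta\}$ and let $\delta\to0$. This shows that $\int(\underline u-u)^+\dd\nu$ is nonincreasing in time. The analogous statement holds for the supersolution below. By $L^1$ contraction, both statements extend to all nonnegative data.

Let $\gamma'=-C\gamma^m$, $\gamma(0)=1$, and $\underline u=\gamma(t)V^{1/m}$. Then
\[
\underline u_t\le-C\gamma^m\le\cA(\underline u^m).
\]
The solution with datum $V^{1/m}$ stays above $\underline u$, and (U1) follows.

For (U2), fix $a\ge\max\{2,\frac1{m-1}\}$ and $A>0$. Let $\Psi(s)=A(1-e^{-s})^a$ for $s\ge0$, and $\Psi(s)=0$ for $s<0$. Since $am-2\ge a-1$, we have
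\[
|(\Psi^m)'|+|(\Psi^m)''|\le C_3\Psi' .
\]
Hence $\Psi(s_0+Mt-V)$ is a classical supersolution for $M$ large, whatever $s_0$ is. It has bounded support at each time. For suitable $A$ and $s_0$ it lies above $|u_0|$ at $t=0$, and therefore above $|u(t)|$ for all $t$.
\end{proof}

\subsection{A spiral potential}
Fix a smooth function $\ell(r)$ that vanishes for $r\le1$ and equals $\log r$ for $r\ge2$. The twists
\[
T_\kappa(r,\theta)=(r,\theta-\kappa\,\ell(r)),\qquad\kappa\in\R,
\]
form a group of area-preserving diffeomorphisms of $\R^2$, with $\|DT_\kappa\|\le1+C|\kappa|$. Let $\Phi_0\in C^\infty(\R^2)$ equal $(r-\sin(r-\theta))^4$ for $r\ge2$, and put
\[
\Phi_\kappa=\Phi_0\circ T_\kappa,\qquad\rho_\kappa=e^{-\Phi_\kappa},\qquad\cA_\kappa=\Delta-\nabla\Phi_\kappa\cdot\nabla .
\]
For $r\ge2$ we have
\[
\Phi_\kappa=\xi^4,\qquad\xi=r-\sin\psi,\qquad\psi=r-\theta+\kappa\log r .
\]
In the polar orthonormal frame,
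\begin{equation}\label{eq:grad}
\nabla\psi=\Big(1+\frac\kappa r,\ -\frac1r\Big),\qquad\nabla\xi=\Big(1-\Big(1+\frac\kappa r\Big)\cos\psi,\ \frac{\cos\psi}r\Big).
\end{equation}

The graph of $\Phi_\kappa$ is a steep bowl with a spiral ledge along $\psi\in2\pi\mathbb Z$. For $\kappa<0$ the ledge slopes inwards, and mass crosses it quickly. For $\kappa>0$ it slopes outwards and becomes a gutter, which mass has to follow along its whole length.

We call a function in $C^\infty(\R^2)$ \emph{tame} if it and all its derivatives grow at most polynomially.

\begin{lemma}\label{lem:spiral}
\emph{(i)} If $\kappa<0$, there is a bounded tame $Y$ with bounded gradient such that $\cA_\kappa Y\le-|\kappa|$ for large $r$.

\emph{(ii)} If $\kappa>0$, there is a tame $V$ with bounded gradient such that $\cA_\kappa V\ge-C$ and $V\to\infty$ as $r\to\infty$. Moreover, $V$ vanishes for $r\le100$ and is constant on each annulus $|r-100j|<6$, $j\in\mathbb N$.
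\end{lemma}

\begin{proof}
(i) For large $r$, \eqref{eq:grad} gives $\partial_r\xi\ge|\kappa|/r$, and so $\partial_r\Phi_\kappa\ge|\kappa|r^2$. Take $Y=-1/r$ for $r\ge1$. Then $\cA_\kappa Y=-r^{-3}-r^{-2}\partial_r\Phi_\kappa\le-|\kappa|$ for large $r$.

(ii) Let $\Xi$ be smooth, odd and nondecreasing, with $\Xi=\frac12$ on $[1,\infty)$. For large $r$, take the representative of $\psi$ in $[-\pi,\pi]$ and define
\[
\eta=r-\psi+2\pi\,\Xi(z),\qquad z=\psi\sqrt{r/\kappa}.
\]
This function is smooth across $\psi=\pm\pi$, and
\[
|\eta-r|\le\pi,\qquad|\nabla\eta|\le C\sqrt r,\qquad|\Delta\eta|\le Cr .
\]
Its gradient is
\[
\nabla\eta=\Big(-\frac\kappa r,\ \frac1r\Big)+2\pi\sqrt{\frac r\kappa}\;\Xi'(z)\,\nabla\psi+\frac{\pi z\,\Xi'(z)}r\,\nabla r .
\]

We multiply each of the three terms by $\nabla\xi$. Since $\partial_r\xi\ge-\kappa/r$, the first contributes at most $(\kappa^2+1)/r^2$. The other two vanish unless $\psi^2\le\kappa/r$. In that region $\cos\psi\ge1-\kappa/(2r)>0$, so for large $r$
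\[
-\frac\kappa r\le\partial_r\xi\le0,\qquad\nabla\xi\cdot\nabla\psi=\Big(1+\frac\kappa r\Big)\partial_r\xi-\frac{\cos\psi}{r^2}\le0 .
\]
The second contribution is thus nonpositive, and the third is $O(r^{-2})$. It follows that $\nabla\Phi_\kappa\cdot\nabla\eta\le Cr$, and so $\cA_\kappa\eta\ge-Cr$.

Let $b\not\equiv0$ be smooth and $100$-periodic, with $0\le b\le1$ and $b=0$ on $[-10,10]$. Let $r_0$ be a large multiple of $100$. Put $V=0$ for $r\le r_0$, and
\[
V=G(\eta)\ \text{ for }r>r_0,\qquad G(s)=\int_{r_0}^s\frac{b(\tau)}\tau\dd\tau .
\]
Then $G(s)\to\infty$, $0\le G'(s)\le1/s$ and $|G''(s)|\le C/s$. Therefore
\[
\cA_\kappa V=G'(\eta)\,\cA_\kappa\eta+G''(\eta)\,|\nabla\eta|^2\ge-C .
\]
The remaining properties follow from the bounds on $\eta$.
\end{proof}

\subsection{Comparable conductivities}

\begin{proof}[Proof of Theorem \ref{thm:unst}(i)]
All functions will be independent of $y$, so we work in $\R^2$. Let $\kappa>0$ be small and $\rho=\rho_{-\kappa}$. By Lemmas \ref{lem:spiral}(i) and \ref{lem:crit}(i), the pair $(\rho,\rho)$ has property (B).

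Let $V$ be given by Lemma \ref{lem:spiral}(ii), and let $W=V\circ T_{2\kappa}^{-1}$. Since $\rho_\kappa=\rho\circ T_{2\kappa}$ and $T_{2\kappa}$ preserves area, a change of variables gives
\begin{equation}\label{eq:M}
\rho^{-1}\dv(\rho\,\mathsf M\nabla W)\ge-C,\qquad\mathsf M=\begin{pmatrix}1&-2\kappa\\-2\kappa&1+4\kappa^2\end{pmatrix}
\end{equation}
in the polar frame. The eigenvalues of $\mathsf M$ are $\varsigma>1$ and $\varsigma^{-1}$, and $\varsigma\to1$ as $\kappa\to0$. The eigenvector for $\varsigma^{-1}$ is parallel to $\nabla\varphi$, where $\varphi=\theta+\alpha\log r$ for some constant $\alpha$.

We imitate $\mathsf M$ by a scalar laminate, using the classical two-scale expansion \cite{BLP}. Let $a(z)=1+\tau\sin^2z$, with arithmetic mean $a_+$ and harmonic mean $a_-$. If $\kappa$ is small, we can choose $\tau\in(0,\varepsilon]$ so that $a_+/a_-=\varsigma^2$.

Let $\chi$ be periodic with $\chi'=a_-/a-1$, and let $p=\nabla\varphi\cdot\nabla W/|\nabla\varphi|^2$. For a positive integer $\lambda$ consider
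\[
W_\lambda=W+\lambda^{-1}\chi(\lambda\varphi)\,p+\lambda^{-2}\omega(x,\lambda\varphi),
\]
where $\omega(x,z)$ is $2\pi$-periodic in $z$ and will be chosen below. The leading part of the flux $a(\lambda\varphi)\nabla W_\lambda$ is $\mathbf j(x,\lambda\varphi)$, where
\[
\mathbf j(x,z)=a(z)\nabla W+(a_--a(z))\,p\,\nabla\varphi .
\]
The product $\mathbf j\cdot\nabla\varphi$ does not depend on $z$, and the mean of $\mathbf j$ in $z$ is $(a_+/\varsigma)\,\mathsf M\nabla W$. Hence, uniformly on compact sets and with $z=\lambda\varphi$,
\[
\rho^{-1}\dv\big(\rho\,a(\lambda\varphi)\nabla W_\lambda\big)=\rho^{-1}\dv_x(\rho\,\mathbf j)+\partial_z\big(a\chi\,\nabla p\cdot\nabla\varphi+a\,\omega_z|\nabla\varphi|^2\big)+O(\lambda^{-1}).
\]
There is a unique periodic $\omega$ with zero mean in $z$ that makes the sum of the first two terms on the right independent of $z$. That sum then equals $(a_+/\varsigma)\,\rho^{-1}\dv(\rho\,\mathsf M\nabla W)$, which is bounded below by \eqref{eq:M}. Both correctors vanish wherever $W$ is locally constant.

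On each annulus $100j\le r\le100(j+1)$, $j\ge1$, choose $\lambda=\lambda_j$ so large that the error above is at most $1$, and that $|W_\lambda-W|\le1$ and $|\nabla W_\lambda|\le C|\nabla W|+1$. On that annulus put
\[
\sigma=1+\vartheta(r)\left(a(\lambda_j\varphi)-1\right).
\]
Here $0\le\vartheta\le1$ is smooth, vanishes near the two boundary circles, and equals $1$ at distance at least $5$ from them. Put $\sigma=1$ for $r\le100$. Then $\sigma$ is smooth and $1\le\sigma\le1+\varepsilon$.

Since $W$ is constant within distance $6$ of the circles, the functions $W_{\lambda_j}$ glue together to an admissible function $\tilde V$. It tends to infinity and satisfies $\rho^{-1}\dv(\sigma\rho\nabla\tilde V)\ge-C$. By Lemma \ref{lem:crit}(ii), the pair $(\rho,\sigma\rho)$ has property (U).
\end{proof}

\subsection{The unweighted equation}

\begin{proof}[Proof of Theorem \ref{thm:unst}(ii)]
Let $d=N-2$. For $\kappa\in\R$ define
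\[
h=e^{-\Phi_\kappa/d},\qquad\Omega^\kappa=\left\{(x,y)\in\R^2\times\R^d:\ |y|<h(x)\right\}.
\]
This is a smooth domain of finite volume. The map $T=T_{2\kappa}\times\mathrm{id}$ sends $\Omega^\kappa$ onto $\Omega^{-\kappa}$. For small $\kappa>0$ it has the required Lipschitz bounds.

Given a tame function $f$ on $\R^2$, we lift it to $\Omega^\kappa$ by
\[
\hat f=f+\tfrac12|y|^2q_0+\left(|y|^2-h^2\right)q_1,\qquad q_0=\nabla\log h\cdot\nabla f,\qquad q_1=\frac{h\,\nabla h\cdot\nabla q_0}{4(1+|\nabla h|^2)} .
\]
On the boundary, $\mathbf n=(-h\nabla h,\,y)$ is a normal vector, and
\[
\mathbf n\cdot\nabla\hat f=-h\nabla h\cdot\nabla f+h^2q_0-\tfrac12h^3\,\nabla h\cdot\nabla q_0+2h^2\left(1+|\nabla h|^2\right)q_1=0 .
\]
Every derivative of $h$ is bounded by $h$ times a polynomial in $r$, and $h\le Ce^{-r^4/C}$. Since $\Delta f+d\,q_0=\cA_\kappa f$, it follows that in $\Omega^\kappa$
\[
|\hat f-f|+|\nabla\hat f-(\nabla f,0)|+|\Delta\hat f-\cA_\kappa f|\le Ce^{-r}.
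\]
The lifts of the functions in Lemma \ref{lem:spiral} therefore satisfy the hypotheses of Lemma \ref{lem:crit} with $\cA=\Delta$. So (B) holds in $\Omega^\kappa$ for $\kappa<0$, and (U) holds for $\kappa>0$. We take $\Omega_\pm=\Omega^{\pm\kappa}$ with $\kappa>0$ small.
\end{proof}

\section{Some examples of uniform Poincar\'e inequalities}\label{sec:ex}

\noindent\textbf{Sobolev and Orlicz--Sobolev inequalities.} Assume \eqref{eq:poin}. If $\cH$ embeds in $L^q(\Omega;\nu)$ for some $q>2$, then $\Theta(s)\le Cs^{-2/q}$ and \eqref{eq:unif} holds. Much less is enough. If $\cH$ embeds in the Orlicz space with Young function $\tau^2\log^\alpha(e+\tau)$, then
\begin{equation}\label{eq:orl}
\Theta(s)\le\frac{C}{s\log^\alpha(1/s)},
\end{equation}
which is integrable when $\alpha>1$.

\medskip
\noindent\textbf{The Euclidean space.} Let $\rho_\nu=\rho_\mu=\exp(-(1+|x|^2)^{p/2})$ in $\R^N$, with $p>1$. Then \eqref{eq:poin} holds \cite{BBCG}, and the embedding above holds with $\alpha=2(p-1)/p$ \cite{Ro}. Radial functions that pass from $0$ to $1$ in a layer of width $R^{1-p}$ at $|x|=R$ show that \eqref{eq:orl} is attained up to a constant for small $s$. So no Sobolev inequality is valid, and \eqref{eq:unif} holds exactly when $p>2$. The Gaussian weight just fails it.

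\medskip
\noindent\textbf{The spiral weights.} All the pairs in Theorem \ref{thm:unst} satisfy \eqref{eq:poin}, by the proof of Lemma \ref{lem:crit}(i) and the equivalence of their Dirichlet forms. They therefore enjoy all the $L^\varrho$ estimates of \cite{GMP} with $\varrho<\infty$. None of them satisfies \eqref{eq:unif}, since that condition is stable under the same equivalence and excludes (U).

\end{document}
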